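\documentclass[letterpaper,12pt]{amsart}
\title{Initial Ideals of the Higher Secants and Symbolic Powers of the Second Hypersimplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\begin{abstract}
Let $I_n$ be the toric ideal of the second hypersimplex. Sullivant proved that circular term orders are $2$-delightful for $I_n$. We show that they are $r$-delightful up to radical for every $r$, and that the multiplicities of the initial ideal of the $r$th secant ideal count arrangements of convex thrackles. The radical can be omitted exactly when $r\le 2$ or the secant ideal is zero. Apart from finitely many pairs $(n,r)$, no other term order does better. We also give the reduced Gr\"obner basis of every symbolic power of $I_n$, which implies Sullivant's results on both the secant ideal and the symbolic square.
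\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be the ideal of a projective variety and $I^{\{r\}}$ the ideal of its $r$th secant variety. Every term order satisfies $\ini_\prec(I^{\{r\}})\subseteq \ini_\prec(I)^{\{r\}}$, and the order is called \emph{$r$-delightful} if the two ideals agree \cite{SU,StSu}. In that case, questions about the secant variety become questions about a monomial ideal that can be read off from $\ini_\prec(I)$.

We study this containment for the toric ideal $I_n$ of the second hypersimplex $\Delta(2,n)$. Its secant ideal $I_n^{\{r\}}$ consists of the polynomial constraints of the factor analysis model with $r$ factors \cite{DSS}. Drton, Sturmfels and Sullivant conjectured that circular term orders are $2$-delightful for $I_n$. Sullivant \cite{Sul} proved this, together with the analogous statement for the symbolic square $I_n^{(2)}$. Since then, Brouwer and Draisma \cite{BD} have found minimal generators of $I_n^{\{2\}}$, Draisma \cite{Dr} has proved a set-theoretic finiteness theorem for all $r$, and Drton, Grosdos, Portakal and Sturma \cite{DGPS} have applied circular orders to a class of sparse two-factor models.

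We extend the results of \cite{Sul} to all symbolic powers and all secants. For every circular term order and all $n$, $m$ and $r$, we prove that
$$\ini_\prec(I_n^{(m)})=\ini_\prec(I_n)^{(m)}\qquad\text{and}\qquad \sqrt{\ini_\prec(I_n^{\{r\}})}=\ini_\prec(I_n)^{\{r\}}.$$
The first equality (Theorem \ref{thm:symbolic}) comes with an explicit reduced Gr\"obner basis, and it implies $2$-delightfulness. The second (Theorem \ref{thm:secant}) comes with the multiplicity of every minimal prime. Its radical is needed whenever $r\ge3$ and $I_n^{\{r\}}\ne0$, and for all but finitely many such pairs $(n,r)$ there is no $r$-delightful term order at all (Theorem \ref{thm:fail}). We do not determine a Gr\"obner basis of $I_n^{\{r\}}$ for $r\ge3$, and we do not know whether any exceptional pair exists.

The proof for symbolic powers uses the symmetry between crossings and nestings of matchings \cite{CDDSY}. The proof for secants constructs valuations from convex thrackles, whose unions were studied by Fabila-Monroy, Jonsson, Valtr and Wood \cite{FJVW}. A degree count with the bumpless pipe dreams of Lam, Lee and Shimozono \cite{LLS} shows that no valuation is missed. The resulting multiplicity formula is an analogue of one for matrix Schubert varieties, conjectured by Hamaker, Pechenik and Weigandt \cite{HPW} and proved for certain diagonal orders by Klein and Weigandt \cite{KW}.

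\section{Circular Term Orders and Thrackles}

This section fixes notation and describes the secants and symbolic powers of $\ini_\prec(I_n)$. It is convenient to allow loops and to eliminate them later.

Let $n\ge2$, let $E$ be the edge set of $K_n$, and let $\hat E$ consist of $E$ and the $n$ loops $ii$. Put $S=\cc[x_e: e\in E]$ and $\hat S=\cc[x_e: e\in\hat E]$. These rings are $\zz^n$-graded, with $x_{ij}$ in \emph{multidegree} $\mathbf e_i+\mathbf e_j$. The $(r+1)$-minors of the symmetric matrix $X=(x_{ij})$ generate a prime ideal $J_r\subset\hat S$, the kernel of $x_{ij}\mapsto\sum_{l=1}^r t_{il}t_{jl}$. We have
$$I_n=J_1\cap S,\qquad I_n^{\{r\}}=J_r\cap S.$$
For $r<n$, the variety $V(J_r)$ has dimension $\delta=rn-\binom r2$, and
\begin{equation}\label{eq:codim}
\operatorname{codim} I_n^{\{r\}}=\max\Big\{0,\binom n2-\delta\Big\}=\max\Big\{0,\binom{n-r}2-r\Big\}
\end{equation}
by \cite[Theorem 2]{DSS}. For $r\ge n$ the secant ideal is zero.

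Place $1,\dots,n$ in order on a circle, drawing edges as closed segments and loops as points. Two elements of $\hat E$ \emph{cross} if they meet, and a \emph{thrackle} is a set of pairwise crossing elements. A monomial is \emph{sorted} if its support is a thrackle. Equivalently, it has the form $x_{i_1j_1}\cdots x_{i_dj_d}$ with
\begin{equation}\label{eq:sorted}
i_1\le\dots\le i_d\le j_1\le\dots\le j_d.
\end{equation}
So every monomial has the same multidegree as exactly one sorted monomial. If the former lies in $S$, so does the latter.

\begin{defn}
A term order on $S$ or $\hat S$ is \emph{circular} if every sorted monomial is the smallest monomial of its multidegree.
\end{defn}

Equivalently, the products of two noncrossing variables generate the initial ideal of $I_n$, respectively $J_1$. It suffices to check the definition in degree two. By the theorem of De Loera, Sturmfels and Thomas \cite{DST}, it includes the block orders called circular in \cite{Sul}. In particular, it includes every lexicographic order in which shorter edges are larger variables.

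We extend a circular order from $S$ to $\hat S$ by first comparing the exponents of the loops lexicographically. The extension eliminates the loops. It is circular, because $x_{ii}x_{jk}\succ x_{ij}x_{ik}$ for $i\notin\{j,k\}$.

We use the following facts about ideals in a polynomial ring over $\cc$.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item \cite{SU,StSu} We have $\ini_\prec(I^{\{r\}})\subseteq\ini_\prec(I)^{\{r\}}$. If $M$ is a monomial ideal, then so is $M^{\{r\}}$, and its standard monomials are the products of $r$ standard monomials of $M$.
\item \cite{SulSym} If $I$ and $\ini_\prec(I)$ are radical, then $\ini_\prec(I^{(m)})\subseteq\ini_\prec(I)^{(m)}$.
\item (Zariski--Nagata; see \cite{SulSym}) If $I$ is radical, then $f\in I^{(m)}$ if and only if all partial derivatives of $f$ of order less than $m$ lie in $I$.
\end{enumerate}
\end{prop}

For a monomial $u$, let $\cro(u)$ be the largest degree of a sorted divisor of $u$.

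\begin{cor}\label{cor:monomial}
Let $\prec$ be circular. A monomial $u$ lies in $\ini_\prec(I_n)^{\{r\}}$ if and only if its support cannot be covered by $r$ thrackles. It lies in $\ini_\prec(I_n)^{(m)}$ if and only if $\deg u-\cro(u)\ge m$. The same holds for $J_1$.
\end{cor}

\begin{proof}
The first claim is Proposition \ref{prop:known}(1). The symbolic power is the intersection of the ideals $\langle x_e: e\notin T\rangle^m$ over all thrackles $T$, which gives the second.
\end{proof}

\section{Master Polynomials for Symbolic Powers}

The master polynomials of \cite{Sul} are attached to odd cycles of noncrossing edges. Here we attach a polynomial $f_u$ to every monomial $u\in\ini_\prec(I_n)$ (Definition \ref{def:master}), and prove the following.

\begin{thm}\label{thm:symbolic}
For every circular term order and every $m\ge1$,
$$\ini_\prec(I_n^{(m)})=\ini_\prec(I_n)^{(m)}.$$
The polynomials $f_u$, where $u$ runs over the monomials that are minimal under divisibility subject to $\deg u-\cro(u)\ge m$, form the reduced Gr\"obner basis of $I_n^{(m)}$. This basis does not depend on the circular order.
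\end{thm}

We begin with perfect matchings $\sigma$ of $[2d]$, writing $x_\sigma=\prod_{e\in\sigma}x_e$.

\begin{lemma}\label{lem:matching}
Let $j<d$, and let $\pi$ be a perfect matching of $[2d]$ with $\cro(x_\pi)\le j$. There is a unique polynomial $f_{\pi,j}\in I_{2d}^{(d-j)}$ of the form
$$f_{\pi,j}=x_\pi+\sum_{\cro(x_\sigma)>j}\gamma_\sigma x_\sigma.$$
\end{lemma}

\begin{proof}
As a representation of $\mathfrak S_{2d}$, the span $W$ of the $x_\sigma$ is the direct sum of the Specht modules of shapes $2\lambda=(2\lambda_1,2\lambda_2,\dots)$, one for each partition $\lambda$ of $d$ \cite[VII.2]{Mac}. Let $W_j$ be the sum of those with $\lambda_1\le j$.

We claim that $W_j\subset I_{2d}^{(d-j)}$. The only derivatives that do not kill $W$ are those with respect to the edges of a partial matching $\tau$. Such a derivative of $f\in W$ is multihomogeneous, so it lies in $I_{2d}$ exactly when its coefficients sum to zero. This sum is a linear functional of $f$, invariant under all permutations of the $2(d-|\tau|)$ vertices missed by $\tau$. By Young's rule, it vanishes on the module of shape $2\lambda$ unless $\lambda_1\ge d-|\tau|$. It therefore vanishes on $W_j$ when $|\tau|<d-j$. This proves the claim.

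Next, $\dim W_j$ is the number of standard tableaux of size $2d$ whose columns have even length at most $2j$. By the Robinson--Schensted correspondence, these count fixed-point-free involutions with no decreasing subsequence longer than $2j$. These involutions are the matchings without $j+1$ pairwise nested edges. By \cite{CDDSY}, there are equally many matchings without $j+1$ pairwise crossing edges.

Now project $W_j$ onto the span of the $x_\sigma$ with $\cro(x_\sigma)\le j$. By Proposition \ref{prop:known}(2) and Corollary \ref{cor:monomial}, the projection retains the initial term of every nonzero element. It is thus an injective map between spaces of equal dimension, which gives existence. The same argument about initial terms gives uniqueness.
\end{proof}

The coefficients are integers, given by a recursion. Put $\gamma_\pi=1$, and $\gamma_\sigma=0$ for the other matchings with $\cro(x_\sigma)\le j$. If $\sigma$ contains $j+1$ pairwise crossing edges, then differentiating with respect to its remaining edges gives
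$$\gamma_\sigma=-\sum_{\sigma'}\gamma_{\sigma'},$$
where $\sigma'\ne\sigma$ runs over the matchings obtained by rematching those $2j+2$ endpoints. The recursion terminates because $x_{\sigma'}\succ x_\sigma$. It is an unsigned counterpart of the reduction of crossings by Pfaffians in \cite{JW,CRS}.

\begin{defn}\label{def:master}
Let $u\in S$ be a monomial with $d=\deg u>j=\cro(u)$. Let $\rho:[2d]\to[n]$ be the weakly increasing map that lists the indices of $u$ with multiplicity, and put $\rho(x_{pq})=x_{\rho(p)\rho(q)}\in\hat S$. Choose a matching $\pi$ with $\rho(x_\pi)=u$. The \emph{master polynomial} of $u$ is $f_u=\rho(f_{\pi,j})$.
\end{defn}

By \eqref{eq:sorted}, $\rho$ sends sorted monomials to sorted monomials. Hence $\cro(\rho(x_\sigma))\ge\cro(x_\sigma)$ for all $\sigma$. In particular $\cro(x_\pi)\le j$, so the definition makes sense.

\begin{lemma}\label{lem:master}
The polynomial $f_u$ lies in $I_n^{(d-j)}$ and does not depend on $\pi$. Its initial term under any circular order is $u$, and its other monomials $v$ satisfy $\cro(v)>j$.
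\end{lemma}

\begin{proof}
The inequality above shows that $f_u-u$ involves only monomials $v$ with $\cro(v)>j$. Since $\rho(I_{2d})\subset J_1$, the chain rule gives $f_u\in J_1^{(d-j)}$. The only term of $f_u$ in $\ini_\prec(J_1)^{(d-j)}$ is $u$, so this is the initial term. As $\prec$ eliminates the loops, $f_u\in S$. Its derivatives of order less than $d-j$ then lie in $J_1\cap S=I_n$. Finally, the polynomials from two choices of $\pi$ differ by an element of $I_n^{(d-j)}$ with no term in $\ini_\prec(I_n)^{(d-j)}$, and such an element is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symbolic}]
Dividing by a variable lowers $\deg u-\cro(u)$ by at most one. So a minimal generator $u$ of $\ini_\prec(I_n)^{(m)}$ has $\deg u-\cro(u)=m$. By Lemma \ref{lem:master}, $f_u\in I_n^{(m)}$ has initial term $u$ and no other term in $\ini_\prec(I_n)^{(m)}$. Proposition \ref{prop:known}(2) completes the proof.
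\end{proof}

The prolongation argument of \cite{SiSu} now turns master polynomials into equations of secant varieties.

\begin{cor}\label{cor:two}
If $\deg u>r\cro(u)$, then $f_u\in I_n^{\{r\}}$. In particular, circular orders are $2$-delightful, as proved in \cite{Sul}.
\end{cor}

\begin{proof}
The derivatives of $f_u$ of order $d-j-1$ vanish on $V(I_n)$. So the polarization of $f_u$ vanishes whenever $j+1$ of its $d$ arguments equal the same point of $V(I_n)$. If $d>rj$ and $p_1,\dots,p_r\in V(I_n)$, this applies to every term in the expansion of $f_u(p_1+\dots+p_r)$.

If a set of edges is not covered by two thrackles, then its noncrossing relation contains a cycle of some odd length $2k+1$. The product $u$ of the variables in this cycle has $\cro(u)\le k$, so $u\in\ini_\prec(I_n^{\{2\}})$.
\end{proof}

\section{Initial Ideals of the Higher Secants}

We now find the minimal primes of $\ini_\prec(I_n^{\{r\}})$ and their multiplicities. We first treat the determinantal ideal $J_r$ and then eliminate the loops.

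By \eqref{eq:sorted}, the maximal thrackles in $\hat E$ are the lattice paths from $(1,m)$ to $(m,n)$ with steps $(1,0)$ and $(0,1)$, where $1\le m\le n$; compare \cite{FJVW}. Such a path is a spanning tree of the complete bipartite graph on $\{1,\dots,m\}$ and $\{m,\dots,n\}$. Identifying the two copies of $m$ shows that a maximal thrackle is a connected graph on $[n]$ with $n$ edges. Its unique cycle is odd, and may be a loop.

\begin{defn}
An \emph{$r$-arrangement} is a set of $r$ maximal thrackles, any two of which have exactly one common edge. For $F\subseteq\hat E$, let $\mu_r(F)$ be the number of $r$-arrangements with union $F$.
\end{defn}

\begin{thm}\label{thm:secant}
For every circular term order and all $n$ and $r$,
$$\sqrt{\ini_\prec(I_n^{\{r\}})}=\ini_\prec(I_n)^{\{r\}}.$$
If $I_n^{\{r\}}\ne0$, the minimal primes of $\ini_\prec(I_n^{\{r\}})$ are the ideals $\langle x_e: e\in E\setminus F\rangle$ with $F\subseteq E$ and $\mu_r(F)>0$. The multiplicity at this prime is $\mu_r(F)$.
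\end{thm}

\begin{ex}\label{ex:six}
For $n=6$, let $T_v$ consist of the five edges of $K_6$ at $v$ and the edge joining the two neighbors of $v$ on the circle. Both $\{T_1,T_3,T_5\}$ and $\{T_2,T_4,T_6\}$ are $3$-arrangements with union $E$.

For $n=7$, each of the two columns
$$\begin{array}{c@{\qquad}c}
\{13,14,24,25,26,36,37\}&\{13,14,15,16,17,27,37\}\\
\{15,25,35,45,46,56,57\}&\{14,24,25,35,45,46,47\}\\
\{16,17,27,37,47,57,67\}&\{16,26,36,46,56,57,67\}
\end{array}$$
is a $3$-arrangement with union $E\setminus\{12,23,34\}$. So $\ini_\prec(I_7^{\{3\}})$ is not reduced at $\langle x_{12},x_{23},x_{34}\rangle$. \qed
\end{ex}

If $r\ge n$, the $n$ stars cover $E$ and both ideals in the theorem are zero. From now on we assume $1\le r<n$ and put $c=n-r$.

\begin{lemma}\label{lem:count}
The degree of $J_r$ is at most the number of $r$-arrangements.
\end{lemma}

\begin{proof}
Let $X^+$ be obtained from $X$ by replacing the entries below the diagonal with zeros. Let $N\subset\hat S$ be generated by the $(r+1)$-minors of $X^+$. Give $x_{ij}$ the weight $\omega_{ij}=n-|i-j|$. Since $|i-j|\ge j-i$, with equality exactly when $i\le j$, every nonzero minor of $X^+$ is the initial form of the corresponding minor of $X$. Thus $N\subseteq\ini_\omega(J_r)$.

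Let $G$ be the group of invertible upper triangular matrices. For an $r$-subset $U\subset[n]$, let $D_U$ be the diagonal $0/1$ matrix with support $U$, and put $Z_U=\overline{GD_UG}$. An upper triangular matrix of rank at most $r$ lies in $G\pi G$ for some upper triangular partial permutation matrix $\pi$. If $U$ contains the nonzero rows of $\pi$, then $\pi=D_U\pi\in Z_U$. Hence $V(N)=\bigcup_U Z_U$.

The tangent space of $GD_UG$ at $D_U$ is cut out by the $x_{ij}$ with $i,j\notin U$, so it has dimension $\delta$. Up to sign, each of these coordinates is the differential at $D_U$ of a minor in $N$. Therefore $N$ is generically reduced, all its components have dimension $\delta$, and
$$\deg J_r\le\deg N=\sum_U\deg Z_U.$$

Reverse the order of the rows. Then $Z_U$ becomes the matrix Schubert variety of the partial permutation with ones at $(n+1-m,m)$ for $m\in U$. Extend this to a permutation $v\in\mathfrak S_{n+c}$ whose Rothe diagram lies in the northwest $n\times n$ square. This multiplies the variety by an affine space \cite[Chapter 15]{MS}. By \cite[Theorem A]{KM}, $\deg Z_U$ is the value at $(1,\dots,1)$ of the Schubert polynomial of $v$. By \cite[Theorem 5.13]{LLS}, that value is the number of bumpless pipe dreams of $v$.

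Such a pipe dream is a family of paths moving up and right through the cells of the $(n+c)\times(n+c)$ grid. They join the foot of column $v(i)$ to the right end of row $i$. Two paths share at most one cell, and they cross there. In the Rothe pipe dream each path turns only at $(i,v(i))$, and the empty cells form the Rothe diagram. Every other pipe dream arises from this one by moves called droops \cite[Proposition 5.3]{LLS}, each of which changes only a rectangle whose southeast cell is empty.

By induction, all droops take place in the northwest $n\times n$ square. A pipe dream of $v$ is therefore determined by its restriction to that square. The restriction consists of one path from $(n,m)$ to $(n+1-m,n)$ for each $m\in U$. The positions of the endpoints force any two of these paths to meet, so they meet exactly once. Restoring the order of the rows gives an $r$-arrangement, from which $U$ and the pipe dream can be recovered.
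\end{proof}

Call $w\in\zz^{\hat E}$ a \emph{circular weight} if its entries are positive and even, and every sorted monomial is strictly lighter than the other monomials of its multidegree. Again it suffices to check this in degree two. Since a maximal thrackle $T$ is connected with one odd cycle, there is a unique $a^T\in\zz^n$ with $a_i^T+a_j^T=w_{ij}$ for all $ij\in T$. Moreover,
\begin{equation}\label{eq:strict}
a_i^T+a_j^T<w_{ij}\qquad\text{for } ij\notin T.
\end{equation}
Indeed, the multidegrees of the edges of $T$ span $\mathbb Q^n$. So there are $s>0$ and monomials $u,v$ supported on $T$ such that $x_{ij}^su$ and $v$ have the same multidegree. As $v$ is sorted, comparing their weights gives \eqref{eq:strict}.

\begin{lemma}\label{lem:leaf}
Suppose that the maximal thrackles $T$ and $T'$ have exactly one common edge. Then $a^T-a^{T'}$ has a unique smallest coordinate $p$ and a unique largest coordinate $q$. The common edge is $pq$, the vertex $p$ is a leaf of $T$, and $q$ is a leaf of $T'$.
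\end{lemma}

\begin{proof}
Put $g=a^T-a^{T'}$. By \eqref{eq:strict}, $g_i+g_j\ge0$ on $T$ and $g_i+g_j\le0$ on $T'$, with equality only on the common edge. Let $p$ and $q$ be any vertices where $g$ is smallest and largest. For all $pj\in T$ and $qi\in T'$,
$$0\le g_p+g_j\le g_p+g_q\le g_i+g_q\le0.$$
So every edge of $T$ at $p$, and every edge of $T'$ at $q$, is the common edge. Also $g_p=-g_q$ and $g\neq0$, so $g_p<g_q$. The common edge has only two endpoints, so $p$ and $q$ are unique.
\end{proof}

Let $C=\{T_1,\dots,T_r\}$ be an arrangement. No edge lies in three members of $C$. Otherwise, each of the three would have exactly one leaf on that edge, and these leaves would be distinct by Lemma \ref{lem:leaf}. The union of $C$ therefore has exactly $rn-\binom r2=\delta$ edges.

Write $a^l=a^{T_l}$, and for an $r$-subset $U\subset[n]$ put
$$h_C(U)=\max_\beta\sum_{l=1}^r a^l_{\beta(l)},$$
where $\beta$ runs over the bijections $[r]\to U$. Each $a_i^T$ is a linear form in the entries of $w$. We call $w$ \emph{generic} if distinct linear forms that are sums of $r$ of the $a_i^T$ take distinct values at $w$. This excludes finitely many hyperplanes.

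\begin{lemma}\label{lem:separate}
If $w$ is generic, the function $h_C$ determines $C$.
\end{lemma}

\begin{proof}
By genericity, each number $h_C(U)$ determines the linear form that attains it. Let $V$ be the span of the differences of these forms. We recover $C$ from $V$.

For $k\ne l$, let $p_{kl}$ be the vertex where $a^l-a^k$ is smallest. Then $L_l=\{p_{kl}:k\ne l\}$ is a set of $r-1$ leaves of $T_l$. Deleting them removes exactly the shared edges of $T_l$. What remains is a connected graph $T_l^\circ$ on $[n]\setminus L_l$ that contains the odd cycle. So for $i\notin L_l$, the form $a_i^l$ involves only the $w_e$ with $e\in T_l^\circ$, and its coefficients sum to $1/2$. It follows that
$$V_l:=\operatorname{span}\{a^l_i-a^l_j: i,j\notin L_l\}=\operatorname{span}\{w_e-w_f: e,f\in T_l^\circ\}.$$

A maximizing bijection never has $\beta(l)=p_{kl}$, since exchanging $\beta(k)$ and $\beta(l)$ would increase the sum. Hence $V\subseteq\sum_lV_l$. Conversely, let $U=L_l\cup\{i\}$ with $i\notin L_l$. Then
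$$\sum_k a^k_{\beta(k)}=\sum_{j\in U}a^l_j+\sum_{k\ne l}(a^k-a^l)_{\beta(k)}.$$
This is maximized by taking $\beta(k)=p_{kl}$ for $k\ne l$ and $\beta(l)=i$. So $h_C(U)=a_i^l+\sum_{k\ne l}a^k_{p_{kl}}$, and varying $i$ gives $V_l\subseteq V$. Thus $V=\sum_lV_l$.

The graphs $T_l^\circ$ are edge-disjoint, and each has $c+1\ge2$ edges. Two distinct edges $e,f$ lie in the same one exactly when $w_e-w_f\in V$, so $V$ determines these graphs. In turn, $T_l^\circ$ determines $L_l$ and the numbers $a_j^l$ for $j\notin L_l$. By \eqref{eq:strict}, the neighbor in $T_l$ of $p\in L_l$ is the unique $j\notin L_l$ that minimizes $w_{pj}-a_j^l$. This recovers $T_l$.
\end{proof}

Put $A=\hat S/J_r$ and $K=\Frac(A)(z)$. Consider the domain
$$R=\cc[z,\,y_e:e\in\hat E]\subset K,\qquad y_e=z^{w_e}x_e.$$
It has dimension $\delta+1$, and $R/zR\cong\hat S/\ini_w(J_r)$ \cite[Theorem 15.17]{Eis}.

We compute multiplicities by a standard formula \cite[Appendix A.3]{Ful}. Let $O$ be the localization of a finitely generated $\cc$-domain at a height one prime containing $z$. If $K$ is a finite extension of $\Frac(O)$, then
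\begin{equation}\label{eq:length}
[K:\Frac(O)]\cdot\operatorname{length}(O/zO)=\sum_\nu\nu(z)\,[\kappa(\nu):\kappa(O)].
\end{equation}
Here $\kappa$ denotes the residue field, and $\nu$ runs over the finitely many normalized discrete valuations of $K$ whose valuation rings dominate $O$.

\begin{prop}\label{prop:val}
Let $w$ be a generic circular weight. The normalized discrete valuations of $K$ centered at height one primes of $R$ containing $z$ correspond bijectively to the $r$-arrangements. If $C$ has union $F$, its valuation $\nu_C$ has center $\langle z,\,y_e:e\notin F\rangle$ and residue field $\cc(y_e:e\in F)$, and $\nu_C(z)=1$.
\end{prop}

\begin{proof}
Embed $K$ in $\cc(t,z)$ by
$$x_{ij}\mapsto\sum_{l=1}^r (z^{-a_i^l}t_{il})(z^{-a_j^l}t_{jl}),$$
and let $\nu_C$ be the restriction of the $z$-adic valuation. By \eqref{eq:strict}, $R$ maps into $\cc[t,z]$, and modulo $z$ we have
$$y_{ij}\mapsto\sum_{l:\ ij\in T_l}t_{il}t_{jl}.$$
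The $rn$ monomials $t_{il}t_{jl}$ with $ij\in T_l$ are algebraically independent. So the $\delta$ elements $y_e$ with $e\in F$ have algebraically independent images, and the others map to zero. The center of $\nu_C$ is therefore as stated, and it has height one.

The principal minor of $X$ on an $r$-set $U$ maps to the square of $\det(z^{-a_i^l}t_{il})_{i\in U,\,l\in[r]}$. Its valuation is $-2h_C(U)$. By Lemma \ref{lem:separate}, distinct arrangements give distinct valuations.

Every minimal prime $\mathfrak p$ of $zR$ has height one, so $\dim R/\mathfrak p=\delta$. Formula \eqref{eq:length} now gives
$$\deg J_r=\deg\ini_w(J_r)=\sum_\nu\nu(z)\,[\kappa(\nu):\kappa(\mathfrak p_\nu)]\,\deg(R/\mathfrak p_\nu),$$
where $\nu$ runs over the valuations in the statement and $\mathfrak p_\nu$ is the center of $\nu$. Each summand is a positive integer. By Lemma \ref{lem:count}, the $\nu_C$ account for all the summands, and each summand equals one.
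\end{proof}

To eliminate the loops, we compare $A$ with its subring $B=S/I_n^{\{r\}}$. The next lemma is the complex form of the generic identifiability theorem of Bekker and ten Berge \cite{BtB}. We include a proof by the tangency argument familiar from \cite{CC}.

\begin{lemma}\label{lem:birational}
If $I_n^{\{r\}}\ne0$, then $\Frac(A)=\Frac(B)$.
\end{lemma}

\begin{proof}
By \eqref{eq:codim}, we have $n<\binom{c+1}2$ and $c\ge3$, and the projection $V(J_r)\to V(I_n^{\{r\}})$ is generically finite. Let $Y$ and $Y'$ lie in a general fiber. We must show that $Y=Y'$.

Let the columns of the $n\times c$ matrix $P$ span $\ker Y$. The conormal space of $V(J_r)$ at $Y$ consists of the matrices $PQP^{\mathsf T}$ with $Q$ symmetric. Such a matrix has zero diagonal exactly when the quadric $Q$ passes through the rows of $P$, which are $n$ general points of $\pp^{c-1}$.

Some such $Q$ is nonsingular. Indeed, a smooth quadric is irreducible because $c\ge3$, so $n<\binom{c+1}2$ general points on it impose independent conditions on quadrics. Among configurations that impose independent conditions, lying on a smooth quadric is an open property.

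For this $Q$, the matrix $PQP^{\mathsf T}$ is conormal to the image of the projection, by generic smoothness. Hence it is also conormal to $V(J_r)$ at $Y'$. Its column space is $\ker Y$, so $\ker Y\subseteq\ker Y'$. The diagonal matrix $Y-Y'$ thus kills $\ker Y$. Since $\ker Y$ contains a vector with no zero coordinate, $Y=Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:secant}]
On any finite set of monomials, $\prec$ is represented by all weights in a nonempty open cone. So there is a generic circular weight with $\ini_w(J_r)=\ini_\prec(J_r)$. By Proposition \ref{prop:val}, the minimal primes of this ideal are the $\langle x_e:e\in\hat E\setminus F\rangle$ with $\mu_r(F)>0$. By Corollary \ref{cor:monomial}, a monomial of $\ini_\prec(I_n)^{\{r\}}$ lies in all of them. Some power of it therefore lies in $\ini_\prec(J_r)\cap S=\ini_\prec(I_n^{\{r\}})$. Since $\ini_\prec(I_n)^{\{r\}}$ is radical, Proposition \ref{prop:known}(1) gives the first assertion.

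For the second, assume only that $\binom c2\ge r$, so that $\epsilon=[\Frac(A):\Frac(B)]$ is finite by \eqref{eq:codim}. We choose a new weight in two stages. First choose positive even weights on $E$ that represent $\prec$ on the quadratic monomials and give the initial ideal $\ini_\prec(I_n^{\{r\}})$. We take them off those excluded hyperplanes that involve no loop. The ring $R'=\cc[z,\,y_e:e\in E]$ then satisfies
$$R'/zR'\cong S/\ini_\prec(I_n^{\{r\}}),\qquad [K:\Frac(R')]=\epsilon.$$
Let $\mathcal V$ be the finite set of normalized discrete valuations of $K$ centered at height one primes of $R'$ containing $z$. Now choose large weights $w_{ii}$ such that $w$ is circular and generic, and $\nu(y_{ii})>0$ for all $i$ and all $\nu\in\mathcal V$.

Each $\nu\in\mathcal V$ is then nonnegative on $R$, and its center $\mathfrak p$ contains every $y_{ii}$. So $R/\mathfrak p=R'/(\mathfrak p\cap R')$ has dimension $\delta$. By Proposition \ref{prop:val}, $\nu=\nu_C$ for an arrangement $C$ without loops. Conversely, if $C$ has union $F\subseteq E$, then the quotient of $R'$ by the center of $\nu_C$ is $\cc[y_e:e\in F]$, so $\nu_C\in\mathcal V$. This identifies the minimal primes. By \eqref{eq:length} and Proposition \ref{prop:val},
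\begin{equation}\label{eq:mult}
\epsilon\cdot\big(\text{multiplicity at }\langle x_e:e\in E\setminus F\rangle\big)=\mu_r(F).
\end{equation}
If $I_n^{\{r\}}\ne0$, then $\epsilon=1$ by Lemma \ref{lem:birational}.
\end{proof}

By \cite{FJVW}, a union of $r$ thrackles in $E$ has at most $rn-\binom r2$ edges. When $I_n^{\{r\}}\neq 0$, Theorem \ref{thm:secant} shows that every such union which is maximal under inclusion attains this bound.

\section{The Range of Delightfulness}

Finally, we decide when the radical in Theorem \ref{thm:secant} can be omitted, and we examine term orders that are not circular.

\begin{thm}\label{thm:fail}
\begin{enumerate}
\item A circular term order is $r$-delightful for $I_n$ if and only if $r\le2$ or $I_n^{\{r\}}=0$.
\item There are only finitely many pairs $(n,r)$ with $r\ge3$ and $I_n^{\{r\}}\ne0$ for which some term order is $r$-delightful for $I_n$.
\end{enumerate}
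\end{thm}

All the ideals involved are $\zz^n$-graded. So an $r$-delightful order remains $r$-delightful when it is restricted to the edges on a subset of the vertices.

We give two obstructions. Both rest on the following fact, which goes back to Wilson and Worcester \cite{WW}. It also follows from \eqref{eq:mult} and Example \ref{ex:six}:
\begin{equation}\label{eq:ww}
\text{for }(n,r)=(6,3),\qquad B=S\quad\text{and}\quad 2\le[\Frac(A):\Frac(B)]<\infty.
\end{equation}

\begin{lemma}\label{lem:pentad}
Let $r\ge3$, let $\prec$ be any term order, and put $M=\ini_\prec(I_n)$. Let $e_1,\dots,e_{r-2}$ be vertex-disjoint edges, and let $U$ be a set of five further vertices. Suppose that $x_{e_s}x_f\in M$ whenever $f$ is another $e_t$ or an edge within $U$. Then $\prec$ is not $r$-delightful.
\end{lemma}

\begin{proof}
Let $p\in M^{\{2\}}$ be the initial monomial of the pentad on $U$, the equation of the two-factor model on five variables. Put $u=x_{e_1}\cdots x_{e_{r-2}}p$. In a factorization of $u$ into $r$ standard monomials of $M$, each $x_{e_s}$ would be a factor by itself, leaving only two factors for $p$. So $u\in M^{\{r\}}$.

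Suppose that $u$ is the initial term of some $f\in I_n^{\{r\}}$, which we may take to be multihomogeneous. The coordinate axes lie in $V(I_n)$, so each $\partial/\partial x_e$ maps $I_n^{\{s\}}$ into $I_n^{\{s-1\}}$. Differentiate $f$ with respect to $x_{e_1},\dots,x_{e_{r-3}}$ and relabel the seven remaining vertices. The result is a nonzero polynomial
$$\sum_{i=1}^6g_i\,x_{i7}\in I_7^{\{3\}},\qquad g_i\in\cc[x_{jk}:1\le j<k\le6].$$
Choose $j$ with $g_j\ne0$. Repeating row and column $j$ of a symmetric $6\times6$ matrix does not change its rank. Hence $\sum_ig_ix_{ij}=0$ in the ring $A$ for $(n,r)=(6,3)$, and so $x_{jj}\in\Frac(B)$. By symmetry, every diagonal entry lies in $\Frac(B)$. This contradicts \eqref{eq:ww}.
\end{proof}

The second obstruction concerns the least $n$ with $I_n^{\{r\}}\ne0$. By \eqref{eq:codim}, this is $n=r+c$, where $\binom{c-1}2\le r<\binom c2$. The codimension is then $k=\binom c2-r$, so $1\le k\le c-1$. Let $H\subseteq K_c$ be the path with edges $\{i,i+1\}$ for $1\le i\le k$.

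\begin{lemma}\label{lem:triangles}
With this notation, suppose that $K_c\setminus H$ contains $t$ edge-disjoint triangles. Then $\mu_r(E\setminus H)\ge2^t$.
\end{lemma}

\begin{proof}
Put $F=E\setminus H$, so that $|F|=\delta$. We construct a fiber of the projection $V(J_r)\to\cc^F$ with at least $2^t$ isolated points.

Partition the $r$ edges of $K_c\setminus H$ into the $t$ triangles and single edges, with vertex sets $W_1,W_2,\dots$. Partition the $r$ vertices $c+1,\dots,n$ into sets $N_s$ with $|N_s|=\binom{|W_s|}2$. Give general values to the off-diagonal entries within each $W_s\cup N_s$, and the value zero to all other entries in $F$. Write a symmetric matrix with these entries as
$$\begin{pmatrix}Y&P\\P^{\mathsf T}&D\end{pmatrix},$$
where $Y$ is $c\times c$. The matrix $D$ is block diagonal, with blocks $D_s$ on the sets $N_s$. The corresponding block $P_s$ of columns of $P$ is supported in the rows $W_s$.

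Where $D$ is invertible, the rank is at most $r$ exactly when
$$Y=\sum_sP_sD_s^{-1}P_s^{\mathsf T}.$$
The entries of $Y$ on the diagonal and on $H$ are free, and this equation determines them. An off-diagonal entry within $W_s$ involves only the $s$th summand. So this open part of the fiber is a product over $s$. Its $s$th factor is the set of completions of rank $|N_s|$ of the block on $W_s\cup N_s$; for general values, all of these have $D_s$ invertible. For a single edge, the factor is the one rank one completion of a general $3\times3$ matrix with unknown diagonal. For a triangle, it is a finite set with at least two points, by \eqref{eq:ww}.

The source and target of the projection have the same dimension, and the target is smooth. So the projection is open, in the classical topology, near each isolated point of a fiber. It is therefore dominant of degree at least $2^t$. By Lemma \ref{lem:birational}, the ring $B\otimes_{\cc[x_F]}\cc(x_F)$ has dimension at least $2^t$ over $\cc(x_F)$, where $x_F=(x_e)_{e\in F}$.

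The edges of $H$ are sides of the $n$-gon, so some lexicographic circular order has them as its largest variables. A Gr\"obner basis for that order remains one over $\cc(x_F)$. Hence the dimension above is the multiplicity of the initial ideal at $\langle x_e:e\in H\rangle$, which is $\mu_r(F)$ by Theorem \ref{thm:secant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
(1) The case $r=1$ is trivial, the case $r=2$ is Corollary \ref{cor:two}, and the case $I_n^{\{r\}}=0$ follows from Theorem \ref{thm:secant}.

For the converse, we may take the least $n$ with $I_n^{\{r\}}\ne0$. If $r=3$, then $n=7$, and Lemma \ref{lem:pentad} applies with $e_1=12$ and $U=\{3,\dots,7\}$. If $r$ is $4$ or $5$, then $c=4$ and $k\le2$, so the triangle $134$ avoids $H$. If $r\ge6$, then $c\ge5$, and the triangle $135$ avoids $H$. In these last two cases, Lemma \ref{lem:triangles} and Theorem \ref{thm:secant} show that $\ini_\prec(I_n^{\{r\}})$ is not radical, whereas $\ini_\prec(I_n)^{\{r\}}$ is.

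(2) Let $\prec$ be $r$-delightful, and put $M=\ini_\prec(I_n)$. We first bound $r$, and for this we may again take $n$ least. A Latin square gives $\lfloor c/3\rfloor^2$ edge-disjoint triangles in $K_c$, of which fewer than $c$ use an edge of $H$. By Lemma \ref{lem:triangles} and Theorem \ref{thm:secant},
$$\deg I_n^{\{r\}}\ge2^{\lfloor c/3\rfloor^2-c}.$$

Each minimal generator of $M$ is a term of a primitive binomial of $I_n$, and such a binomial comes from a closed walk of even length \cite[Chapters 4 and 9]{Stu}. The walk visits no vertex three times, since two visits of the same parity would split it. So the generators of $M$ have exponents at most two.

If a product of $r$ standard monomials of $M$ is divisible by $x_e^{r+1}$, then one factor is divisible by $x_e^2$. That factor stays standard when multiplied by $x_e$. It follows that the minimal generators of $M^{\{r\}}$ have exponents at most $r+1$. Since $M^{\{r\}}$ has codimension $k$,
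$$\deg I_n^{\{r\}}=\deg M^{\{r\}}\le\binom{|E|}{k}(r+1)^k\le c^{6c}.$$
The two estimates bound $c$, and hence $r$.

It remains to bound $n$ for fixed $r\ge3$. Color each $4$-subset of $[n]$ according to whether its smallest perfect matching is the separated, the crossing or the nested one. The other two matchings give monomials of $M$. If $n$ is large, Ramsey's theorem gives $2r+1$ vertices whose $4$-subsets all have the same color. Label them $1,\dots,2r+1$ in order. If the color is ``separated'', take $e_s=\{s,2r+2-s\}$ and let $U$ be the middle five vertices. Otherwise take $e_s=\{2s-1,2s\}$ and let $U$ be the last five. In both cases Lemma \ref{lem:pentad} gives a contradiction.
\end{proof}

\end{document}
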